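\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand\ZZ{\mathbf{Z}}
\newcommand\RR{\mathbf{R}}
\newcommand\CC{\mathbf{C}}
\newcommand\tor{(\CC^\times)^2}
\newcommand\ep{\varepsilon}
\newcommand\ee{\boldsymbol{e}}
\newcommand\ai{\mathrm{i}}
\newcommand\Trop{\mathrm{Trop}\,C}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Periods of Tropical Plane Curves and\\ the Cauchy--Schwarz Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Iwao's theorem that the rescaled period matrix of a plane curve over the convergent Puiseux series tends to the period matrix of its tropicalization. The periods are estimated by Riemann's bilinear relation and the Cauchy--Schwarz inequality. The remainder is bounded, and of Iwao's hypotheses we use only the smoothness of the truncations.
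\end{abstract}

\section{Introduction}

A tropical plane curve is the corner locus of a minimum of affine functions with integral slopes. Lattice length makes it a metric graph. Following Mikhalkin and Zharkov \cite{MZ}, one attaches to it a period matrix $B_T$, whose entries are the signed lengths of the overlaps of cycles.

Such a curve arises by ultradiscretization from a family of complex plane curves $C_\ep$ whose coefficients are Puiseux series in $e^{-1/\ep}$. Iwao \cite{Iwao} proved that, if the family has a \textit{good tropicalization}, the period matrix $B_\ep$ of $C_\ep$ satisfies
\begin{equation}\label{iwao}
B_\ep\sim\frac{-1}{2\pi\ai\ep}B_T\qquad(\ep\to0^+).
\end{equation}
His proof attaches a meromorphic differential to each edge, estimates it on every type of edge, and corrects sums of these differentials until they become holomorphic.

Several other approaches to (\ref{iwao}) are now available. One may build a semistable model from the Newton polygon (see \cite{Dok}), pass to plumbing coordinates, and apply the variational formulae of Fay, Yamada and Hu--Norton \cite{Fay,Yamada,HN}. George \cite{George} follows this route for Harnack curves. One may instead apply the Picard--Lefschetz formula and the nilpotent orbit theorem to the model (see \cite{Bloch,Wilms}). Yamamoto \cite{Yamamoto} computes the periods of residue forms in any dimension, when the dual subdivision is unimodular. For abstract curves, Lang \cite{Lang} and Ichikawa \cite{Ich} study tropical limits of differentials by hyperbolic geometry and by Schottky uniformization respectively. These methods determine how the differentials, or the Hodge structures, degenerate, and they give finer information than (\ref{iwao}).

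In this paper we show that none of that information is needed. The curve $C_\ep$ consists of long cylinders and a part which does not degenerate. We integrate a normalised differential against a real closed form which is a multiple of the angular form on each cylinder. The cylinders contribute \textit{exactly} $\ai$ times a weighted sum of their heights, and two applications of the Cauchy--Schwarz inequality bound the rest (Lemma \ref{key}). This half-page computation is the whole analysis of the periods. It involves no explicit holomorphic differential, no limit of holomorphic differentials, no plumbing formula and no monodromy.

The closest earlier work in method consists of the energy estimates of Muetzel \cite{Mue} and of Buser, Makover, Muetzel and Silhol \cite{BMMS}, who study harmonic forms by means of embedded cylinders and test forms. For the imaginary parts of the diagonal entries, Lemma \ref{key} amounts to the classical length--area inequality and Dirichlet principle (cf.\ Accola \cite{Acc}). Our observation is that one identity extends these bounds to the whole complex matrix, for any number of cylinders, and that this suffices for (\ref{iwao}).

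The decomposition of $C_\ep$, which is needed even to state the theorem, goes back to Viro \cite{Viro} (see also \cite{Mik,Iwao}). We prove it in Section \ref{sec2}, using the usual monomial charts of a toric degeneration. Beyond calculus, we quote only de Rham's theorem, the existence of normalised differentials and the bilinear relation. The main theorem is Theorem \ref{thm}, and the appendix checks that it contains Iwao's.

\bigskip
{\bf Note :}
We write $\ee=e^{-1/\ep}$, where $\ep>0$ is small. $K$ is the field of convergent Puiseux series in $\ee$, with the valuation normalised by $\val\ee=1$. For $q=(x,y)\in\tor$ and $w\in\ZZ^2$ we put $q^w=x^{w_1}y^{w_2}$ and $\Log q=-(\log|x|,\log|y|)$. The zero set of $f$ in $\tor$ is $V(f)$.

\section{Approximation of plane curves}\label{sec2}

\subsection{Truncations and tropical curves}

Let $f_\ep=\sum_{w\in\Lambda}a_wq^w$, where $\Lambda\subset\ZZ^2$ is finite and $a_w\in K\setminus\{0\}$ has leading coefficient $c_w$. If $\Lambda$ is collinear, $V(f_\ep)$ is a union of copies of $\CC^\times$ and its completion has no periods. We exclude this case. For $P\in\RR^2$ put
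\begin{gather*}
L_w(P)=\val a_w+\langle w,P\rangle,\qquad \Val(P)=\min_{w\in\Lambda}L_w(P),\\
\Theta(P)=\{w\in\Lambda\mid L_w(P)=\Val(P)\},\qquad f^P=\sum_{w\in\Theta(P)}c_wq^w.
\end{gather*}
The polynomial $f^P$ is the \textit{truncation} at $P$, and the tropical curve is $\Trop=\{P\mid\sharp\Theta(P)\geq2\}$.

Let $I$ be a value of $\Theta$ on $\Trop$. If $I$ is not collinear, the set $\{\Theta=I\}$ is a point, called a \textit{vertex}. Otherwise it is an open segment or half-line ending at vertices. Its closure $E$ is called an \textit{edge} or a \textit{leaf} respectively, and we write $\Theta(E)=I$.

\begin{defi}[\cite{Iwao}]
The polynomial $f_\ep$ is \textit{totally non-singular} if, for every $P\in\Trop$, the differential $df^P$ vanishes nowhere on $V(f^P)$.
\end{defi}

\subsection{Local expressions of the defining polynomial}

Choose an integer $d\geq 1$ such that every $a_w$ is a Laurent series in $s:=\ee^{1/d}$ and every vertex lies in $d^{-1}\ZZ^2$.

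At a vertex $v=(X,Y)$ we use the coordinates $q_v=(\ee^{-X}x,\ee^{-Y}y)$, so that $\ep\Log q=v+\ep\Log q_v$. Then
\[
\ee^{-\Val(v)}f_\ep=F_v(q_v,s),\qquad F_v(\,\cdot\,,0)=f^v,
\]
where $F_v$ is a Laurent polynomial in $q_v$ with coefficients holomorphic at $s=0$.

Next let $E$ be an edge or a leaf. Choose an end $v$ of $E$, and let $u\in\ZZ^2$ be the primitive vector pointing from $v$ along $E$. An edge has a second end $v'=v+\ell u$, and $\ell=\ell_T(E)$ is its \textit{tropical length}. Choose a basis $m_1,m_2$ of $\ZZ^2$ with $\langle m_1,u\rangle=0$ and $\langle m_2,u\rangle=1$, and put
\[
\xi=q_v^{m_1},\qquad z=q_v^{m_2},\qquad z'=\ee^{\ell}/z\quad(z'=0\text{ for a leaf}).
\]
For an edge we have $\xi=q_{v'}^{m_1}$ and $z'=q_{v'}^{-m_2}$, so exchanging the two ends exchanges $z$ and $z'$.

Fix $w^0\in\Theta(E)$ and divide $f_\ep$ by $\ee^{\val a_{w^0}}q^{w^0}$. If $w-w^0=jm_1+km_2$, the term $a_wq^w$ becomes
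\[
(\ee^{-\val a_w}a_w)\,\ee^{\lambda}\xi^jz^k,\qquad\lambda=L_w(v)-L_{w^0}(v).
\]
Here $\lambda+k\tau\geq0$ whenever $v+\tau u\in E$. Thus $\lambda\geq 0$, and $k<0$ can occur only for an edge. In that case we rewrite $\ee^\lambda z^k$ as $\ee^{\lambda+k\ell}(z')^{-k}$. Now $z,z',s$ occur with non-negative exponents only, and $\lambda=k=0$ exactly for $w\in\Theta(E)$. Hence the equation $f_\ep=0$ takes the form
\begin{equation}\label{edge}
G_E(\xi,z,z',s)=0,\qquad G_E(\xi,0,0,0)=p_E(\xi),
\end{equation}
where $G_E$ is holomorphic for $\xi\neq0$ and small $s$, and $f^P=q^{w^0}p_E(q^{m_1})$ for $P$ in the interior of $E$.

\begin{defi}
A \textit{strand} is a pair $\sigma=(E,\rho)$, where $E$ is an edge or a leaf and $\rho\in\CC^\times$ is a root of $p_E$. Its ends are those of $E$. We write $z_{\sigma,v}=z$ and, for an edge, $z_{\sigma,v'}=z'$.
\end{defi}

\subsection{A compactness lemma}

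\begin{lemma}\label{compact}
Let $q_n\in V(f_{\ep_n})$ with $\ep_n\to0$. Along a subsequence, one of the following holds:
\begin{enumerate}
\item[(a)] for some vertex $v$, the coordinates $q_v$ of $q_n$ converge to a point of $V(f^v)$;
\item[(b)] for some strand $(E,\rho)$, the coordinates $(\xi,z,z')$ of $q_n$ converge to $(\rho,0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P_n=\ep_n\Log q_n$. After passing to a subsequence, one index $w^*$ minimises $L_w(P_n)$ for all $n$, and each
\[
\mu_{w,n}=(L_w(P_n)-L_{w^*}(P_n))/\ep_n
\]
has a limit in $[0,\infty]$. Let $I$ be the set of $w$ for which this limit is finite. The terms $a_wq_n^w$ have moduli $(|c_w|+o(1))e^{-L_w(P_n)/\ep_n}$ and sum zero, so $\sharp I\geq2$.

The affine map $A=(L_w-L_{w^*})_{w\in I}$ satisfies $A(P_n)=O(\ep_n)$. Its image is closed and therefore contains $0$. A right inverse of its linear part on this image gives points $P_n'=P_n+O(\ep_n)$ with $A(P'_n)=0$. Since $\mu_{w,n}\to\infty$ for $w\notin I$, we have $\Theta(P'_n)=I$ for large $n$.

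If $I=\Theta(v)$ for a vertex $v$, then $P'_n=v$. So $\Log q_v$ is bounded, and a subsequence satisfies (a).

Otherwise all $P_n'$ lie on one edge or leaf $E$, and $-\log|\xi|=\langle m_1,P_n-P_n'\rangle/\ep_n$ is bounded. Take $w\in\Theta(v)\setminus\Theta(E)$ and write $w-w^*=jm_1+km_2$. Then $k>0$ and $|\xi^jz^k|=e^{-\mu_{w,n}}\to0$, so $z\to0$. For an edge, the same argument at $v'$ gives $z'\to0$. A subsequence of $\xi$ converges in $\CC^\times$, and its limit is a root of $p_E$ by (\ref{edge}).
\end{proof}

\subsection{Decomposition of the curve}

From now on $f_\ep$ is totally non-singular, so the roots of each $p_E$ in $\CC^\times$ are simple. Fix $r>0$ such that, for each $E$, the discs $|\xi-\rho|\leq r$ about these roots are disjoint and miss $0$. Let $0<\delta<1$ be small. By Rouch\'e's theorem and the implicit function theorem, for $|z|,|z'|<2\delta$ and small $s$, equation (\ref{edge}) has exactly one solution $\xi=\xi_\sigma(z,z',s)$ in the disc about $\rho$. This solution is simple, holomorphic in $(z,z',s)$, and interior to the disc. Put
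\[
Z_\sigma=\{q\in\tor\mid\xi=\xi_\sigma(z,z',s),\ |z|\leq\delta,\ |z'|\leq\delta\}\subset V(f_\ep).
\]
For an edge, $z$ identifies $Z_\sigma$ with the \textit{cylinder} $\ee^\ell/\delta\leq|z|\leq\delta$. For a leaf, it identifies $Z_\sigma$ with the \textit{horn} $0<|z|\leq\delta$.

\begin{prop}\label{decomp}
For small $\delta$ there are $s_0>0$ and compact bordered Riemann surfaces $S_v(s)$, $0\leq s\leq s_0$, in the torus with coordinates $q_v$, with the following properties.
\begin{enumerate}
\item[(i)] For $s>0$ the curve $V(f_\ep)$ is smooth. It is obtained from the disjoint union of the $S_v(s)$ and the $Z_\sigma$ by gluing along the circles $|z_{\sigma,v}|=\delta$, which form their boundaries.
\item[(ii)] There are diffeomorphisms $\varphi_s:S_v(0)\to S_v(s)$, smooth in $s\in[0,s_0]$, with $\varphi_0=\mathrm{id}$, which preserve $z_{\sigma,v}$ near each boundary circle.
\end{enumerate}
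\end{prop}

\begin{proof}
\textit{Construction.} For each strand $\sigma$ with end $v$, consider the open set
\[
U_{\sigma,v}=\{|\xi-\rho|<r,\ |z_{\sigma,v}|<\delta\}
\]
in the $q_v$-torus. It does not depend on $s$. On its closure $\Log q_v=-(\log|z_{\sigma,v}|)\,u+O(1)$, where $u$ points from $v$ along $E$ and the bound is independent of $\delta$. Different $E$ leave $v$ in different directions, so we can fix $\delta$ so small that these closures are disjoint for each $v$.

The set $S_v(0):=V(f^v)\setminus\bigcup_\sigma U_{\sigma,v}$ is compact. To see this, apply Lemma \ref{compact} to the polynomial $f^v$ with constant coefficients. Its tropical curve has the origin as its only vertex, and has one leaf for each $E$ ending at $v$, with the same polynomial $p_E$. A sequence in the closed set $S_v(0)$ cannot satisfy (b), so it has a convergent subsequence.

Choose a compact neighbourhood $D_v$ of $S_v(0)$ in the torus. For small real $s$ put
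\[
S_v(s)=\Bigl\{q_v\in D_v\setminus\bigcup_\sigma U_{\sigma,v}\Bigm|F_v(q_v,s)=0\Bigr\},\qquad
\mathcal S_v=\bigcup_sS_v(s)\times\{s\}.
\]

\textit{Proof of} (ii). Near a point of $S_v(0)$ lying on no $\partial U_{\sigma,v}$, the set $\mathcal S_v$ is defined by $F_v=0$, and $df^v\neq0$. Near a point of $S_v(0)\cap\partial U_{\sigma,v}$, it is the graph $\xi=\xi_\sigma$ over $|z_{\sigma,v}|\geq\delta$, with coordinates $(z_{\sigma,v},s)$. By compactness these descriptions cover $\mathcal S_v$ for small $|s|$. Thus $\mathcal S_v$ is a manifold with boundary, and $s$ is a proper submersion on it. A partition of unity gives a lift of $\partial/\partial s$ to $\mathcal S_v$ which annihilates $z_{\sigma,v}$ near each boundary circle. Its flow is $\varphi_s$, as in Ehresmann's theorem.

\textit{Proof of} (i). If $v$ is an end of $\sigma$, then $Z_\sigma$ lies in $U_{\sigma,v}$, except for its boundary circle on $\partial U_{\sigma,v}$. Hence $Z_\sigma$ meets $S_v(s)$ exactly in that circle, and misses the other cylinders and horns with end $v$. Moreover $\ep\Log$ maps $Z_\sigma$ and $D_v$ into $O(\ep)$-neighbourhoods of $E$ and $v$. So for small $\ep$ there are no further overlaps. The curve is smooth along every piece, by the local descriptions above.

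Suppose that points $q_n\in V(f_{\ep_n})$, with $\ep_n\to0$, lie in no piece, and apply Lemma \ref{compact}. In case (b), $q_n\in Z_\sigma$ for large $n$. In case (a), the limit is interior to $D_v$ or lies in some $U_{\sigma,v}$. So for large $n$ the point $q_n$ lies in $S_v(s)$ or in some $U_{\sigma,v}$. In the latter case $q_n\in Z_\sigma$, because $z_{\sigma,v}$ stays away from $0$ while $zz'\to0$. Each case is a contradiction.
\end{proof}

\section{Cylinders and Tropical Edges}\label{sec3}

Let $C_\ep$ be the compact Riemann surface obtained from $V(f_\ep)$ by adding the point $z=0$ to every horn. Let $2g$ be the rank of $H_1(C_\ep;\ZZ)$. We shall not need to know that $C_\ep$ is connected.

\subsection{Example}\label{example}

Example (II) of \cite{Iwao} is
\[
f_\ep=y^3+(x+\ee^4)y^2+\ee^2(x+\ee)(x+2\ee)y+\ee^{10}.
\]
On the edge from $(1,3)$ to $(1,6)$ we have $x=\ee\xi$, $y=\ee^3z$ and $zz'=\ee^3$. Division by $\ee^4y$ gives
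\[
G_E=(\xi+1)(\xi+2)+(\xi+\ee^3)z+\ee^2z^2+z'.
\]
This edge has length $3$ and carries two cylinders, near $\xi=-1$ and $\xi=-2$. The curve has genus one, and a $\beta$-cycle goes up one cylinder and down the other. Theorem \ref{thm} will give $B_\ep=-6/(2\pi\ai\ep)+O(1)$.

\subsection{Multiplicity and height}

The \textit{multiplicity} of an edge is the number of cylinders over it. As in \cite{Iwao}, an edge $E$ of multiplicity $m$ is counted as $m$ parallel edges of length $\ell_T(E)$. We obtain a metric graph $\Gamma$ whose edges are the strands $\sigma$ over the edges of $\Trop$, directed from $v$ to $v'$. Sums over $\sigma$ will run over the edges of $\Gamma$, and $\ell_\sigma$ denotes the length of $\sigma$.

On the cylinder $Z_\sigma$ write $z=\delta\exp(2\pi\ai\zeta)$ with $\zeta=\theta+\ai t$. Then
\begin{equation}\label{height}
Z_\sigma=\{\theta\in\RR/\ZZ,\ 0\leq t\leq h_\sigma\},\qquad
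h_\sigma=\frac{\ell_\sigma}{2\pi\ep}+\frac{\log\delta}{\pi}.
\end{equation}
We call $h_\sigma$ the \textit{height} of $Z_\sigma$. Its \textit{core} $\gamma_\sigma$ is a circle $t=\mathrm{const}$, oriented by $\theta$.

\subsection{Continuous families of cycles}

Let $\ep_0$ correspond to $s_0$. Define $\Phi_\ep:C_\ep\to C_{\ep_0}$ to be $\varphi_{s_0}\circ\varphi_s^{-1}$ on $S_v(s)$, to preserve $z$ on the horns, and to preserve $\theta$ and rescale $t$ on the cylinders. These definitions agree on the boundary circles, because $zz'=\ee^\ell$ is positive and so $\arg z'=-\arg z$. The maps $\Phi_\ep$ are orientation-preserving, piecewise smooth homeomorphisms which trivialise the family over $(0,\ep_0]$. A family of homology classes is therefore continuous in $\ep$ exactly when its image under $\Phi_\ep$ is constant.

\section{Comparison of Periods}\label{sec4}

\subsection{Definition of the period matrices}

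Let $\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g$ be a canonical basis of $H_1(C_\ep;\ZZ)$, continuous in $\ep$. Thus $\alpha_i\circ\beta_j=\delta_{i,j}$ and $\alpha_i\circ\alpha_j=\beta_i\circ\beta_j=0$. We assume that
\begin{equation}\label{adapted}
\gamma_\sigma\circ\alpha_i=0\qquad\text{for all }\sigma,i.
\end{equation}
This holds when every $\alpha_i$ goes around a cylinder, as in \cite{Iwao}. Let $\omega_j$ be the holomorphic differentials with $\int_{\alpha_i}\omega_j=\delta_{i,j}$, and put $B_\ep=(b_{i,j})$, where $b_{i,j}=\int_{\beta_i}\omega_j$.

The integer $\nu_{\sigma,i}=\gamma_\sigma\circ\beta_i$ counts with signs the passages of $\beta_i$ through $Z_\sigma$. It is independent of $\ep$. The cycle of $\Gamma$ associated with $\beta_i$ is $T_{\beta_i}=\sum_\sigma\nu_{\sigma,i}\,\sigma$. The tropical period matrix records the signed lengths of the overlaps of these cycles:
\begin{equation}\label{BT}
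B_T=\bigl(\ell_T(T_{\beta_i},T_{\beta_j})\bigr)_{i,j},\qquad
\ell_T(T_{\beta_i},T_{\beta_j})=\sum_\sigma\ell_\sigma\nu_{\sigma,i}\nu_{\sigma,j}.
\end{equation}

\subsection{Main theorem}

\begin{theorem}\label{thm}
Let $f_\ep$ be totally non-singular. For every continuous canonical basis satisfying $(\ref{adapted})$,
\[
B_\ep=\frac{-1}{2\pi\ai\ep}B_T+O(1)\qquad(\ep\to0^+).
\]
In particular, $(\ref{iwao})$ holds whenever $C_\ep$ has a good tropicalization.
\end{theorem}

\subsubsection*{Preliminaries}

For smooth closed $1$-forms $\phi,\phi'$ on a compact Riemann surface $M$ with a canonical basis, Riemann's bilinear relation \cite[Chapter III]{FK} states that
\begin{equation}\label{bilinear}
\int_M\phi\wedge\phi'=\sum_{k=1}^g\Bigl(\int_{\alpha_k}\phi\int_{\beta_k}\phi'-\int_{\beta_k}\phi\int_{\alpha_k}\phi'\Bigr).
\end{equation}
In a local holomorphic coordinate $\zeta=\theta+\ai t$, let $\eta=a\,d\theta+b\,dt$ be a real form and $\omega=\psi\,d\zeta$ a holomorphic one. For $W\subset M$, the quantities
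\[
\|\eta\|_W^2=\int_W(a^2+b^2)\,d\theta\,dt,\qquad
\|\omega\|_W^2=\int_W|\psi|^2\,d\theta\,dt=\frac{\ai}{2}\int_W\omega\wedge\overline\omega
\]
do not depend on the coordinate. Since $\eta\wedge\omega=(\ai a-b)\psi\,d\theta\wedge dt$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Bigl|\int_W\eta\wedge\omega\Bigr|\leq\|\eta\|_W\|\omega\|_W.
\end{equation}

\subsubsection{An inequality for periods}

The following lemma concerns a single surface.

\begin{lemma}\label{key}
Let $M$ be a compact Riemann surface containing disjoint conformal cylinders $Z_\sigma=\{\theta\in\RR/\ZZ,\ 0\leq t\leq h_\sigma\}$ with cores $\gamma_\sigma$, and let $W$ be their complement. Take a canonical basis satisfying $(\ref{adapted})$, and define $\omega_j$, $b_{i,j}$, $\nu_{\sigma,i}$ as above. Let $\eta_1,\dots,\eta_g$ be smooth closed real $1$-forms with
\begin{equation}\label{test}
\int_{\alpha_k}\eta_i=\delta_{i,k},\qquad\int_{\beta_k}\eta_i=0,\qquad
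\eta_i=\nu_{\sigma,i}\,d\theta\ \text{ on }Z_\sigma.
\end{equation}
Then
\[
\Bigl|\,b_{i,j}-\ai\sum_\sigma h_\sigma\nu_{\sigma,i}\nu_{\sigma,j}\Bigr|\leq\|\eta_i\|_W\|\eta_j\|_W.
\]
\end{lemma}

\begin{proof}
By (\ref{adapted}), $\gamma_\sigma$ is homologous to $\sum_k\nu_{\sigma,k}\alpha_k$. So if $\omega_j=\psi\,d\zeta$ on $Z_\sigma$, then $\int_0^1\psi\,d\theta=\nu_{\sigma,j}$ for every $t$, and $\int_0^1|\psi|^2d\theta\geq\nu_{\sigma,j}^2$ by Cauchy--Schwarz. Integration in $t$ gives
\[
\int_{Z_\sigma}\eta_i\wedge\omega_j=\ai h_\sigma\nu_{\sigma,i}\nu_{\sigma,j},\qquad
\|\omega_j\|_{Z_\sigma}^2\geq h_\sigma\nu_{\sigma,j}^2.
\]
On the whole surface, (\ref{bilinear}) gives
\[
\int_M\eta_i\wedge\omega_j=b_{i,j},\qquad\|\omega_j\|_M^2=\im b_{j,j}.
\]
Put $R_{i,j}=b_{i,j}-\ai\sum_\sigma h_\sigma\nu_{\sigma,i}\nu_{\sigma,j}$. Subtracting the cylinders from $M$, we obtain
\[
\int_W\eta_i\wedge\omega_j=R_{i,j},\qquad\|\omega_j\|_W^2\leq\im R_{j,j}.
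\]
By (\ref{CS}), $|R_{i,j}|\leq\|\eta_i\|_W\|\omega_j\|_W$. For $i=j$ this yields $\|\omega_j\|_W^2\leq\|\eta_j\|_W\|\omega_j\|_W$. Hence $\|\omega_j\|_W\leq\|\eta_j\|_W$, and the lemma follows.
\end{proof}

\subsubsection{Real forms associated with cycles}

Let $W_\ep$ be the complement of the cylinders in $C_\ep$.

\begin{lemma}\label{forms}
There are smooth closed real forms $\eta_i$ on $C_\ep$ which satisfy $(\ref{test})$ and $\|\eta_i\|_{W_\ep}=O(1)$.
\end{lemma}

\begin{proof}
On $C_{\ep_0}$, de Rham's theorem gives a closed real form $\eta_i$ with $\int_\gamma\eta_i=\gamma\circ\beta_i$ for all cycles $\gamma$. Enlarge the cylinders and the completed horns slightly to disjoint open annuli and discs. The form $\eta_i-\nu_{\sigma,i}\,d\theta$ is exact on the annulus around $Z_\sigma$, and $\eta_i$ is exact on each disc. Multiply their primitives by cut-off functions, and subtract the differentials of the products from $\eta_i$. The periods are unchanged, and now $\eta_i=\nu_{\sigma,i}\,d\theta$ near each cylinder and $\eta_i=0$ near each horn.

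On $C_\ep$ take $\Phi_\ep^*\eta_i$. It equals $\nu_{\sigma,i}\,d\theta$ near each cylinder and vanishes near each horn, since $\varphi_s$ preserves $z_{\sigma,v}$ near the boundary. So it is smooth and closed, and it satisfies (\ref{test}) because the basis is continuous. Its squared norm on $W_\ep$ is
\[
\sum_v\bigl\|(\varphi_{s_0}\circ\varphi_s^{-1})^*\eta_i\bigr\|^2_{S_v(s)}.
\]
By Proposition \ref{decomp} (ii), this is a continuous function of $s$ on the closed interval $[0,s_0]$. It is therefore bounded.
\end{proof}

\subsubsection{Proof of the theorem}

Apply Lemma \ref{key} to $C_\ep$ with the forms of Lemma \ref{forms}. By (\ref{height}),
\[
b_{i,j}=\ai\sum_\sigma h_\sigma\nu_{\sigma,i}\nu_{\sigma,j}+O(1)
=\frac{\ai}{2\pi\ep}\sum_\sigma\ell_\sigma\nu_{\sigma,i}\nu_{\sigma,j}+O(1).
\]
By (\ref{BT}) and $\ai=-1/\ai$, this is the asserted formula. The case of a good tropicalization is spelled out in the appendix. \qed

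\appendix
\section{Good Tropicalization}

In \cite{Iwao}, a good tropicalization means the following:
\begin{enumerate}
\item[i)] $f_\ep$ is non-singular and totally non-singular;
\item[ii)] each $V(f^v)$ is irreducible of genus $0$;
\item[iii)] $\Trop$ is regular, that is, $\sharp\Theta=2$ inside the edges and $\sharp\Theta=3$ at the vertices;
\item[iv)] a genericness condition holds for the roots of the coefficients of $f_\ep$, viewed as a polynomial in $y$.
\end{enumerate}
Condition i) contains the hypothesis of Theorem \ref{thm}. In Iwao's basis each $\alpha_i$ is, up to sign, the core of a cylinder $Z_{\sigma_i}$. The cylinders are disjoint, so (\ref{adapted}) holds, and his tropical period matrix is (\ref{BT}). Moreover $\nu_{\sigma_i,j}=\pm\delta_{i,j}$, so $B_T$ is positive definite. Theorem \ref{thm} therefore gives
\[
-2\pi\ai\ep B_\ep=B_T+O(\ep)=(\mathrm{Id}+O(\ep))\,B_T,
\]
which proves (\ref{iwao}).

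Conditions ii)--iv) were not used. In particular iii), whose necessity was left open in \cite{Iwao}, can be dropped. This already matters in Section \ref{example}, where $\sharp\Theta(E)=3$. Without ii) the formula of Theorem \ref{thm} still holds, but $B_T$ may be singular.

\end{document}
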